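# Bound impurities in a one-dimensional Mott insulator: ejection transition and quench dynamics in large rings

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider two mobile bosonic impurities in a Bose-Hubbard ring at unity filling, with tunneling $J$ and bath repulsion $U$. Exact diagonalization of up to nine sites has shown a crossover to a tight dimer near the bath-impurity coupling $U_{bI}=U/2$, and revivals of this dimer after a quench. We solve this region for rings of any length $M$ at small but fixed $J/U$, using an expansion that converges uniformly in $M$. We prove that for $M\to\infty$ the crossover contains a second-order transition, at $U_{bI}=U/2+(\sqrt5-2)J+O(J^2/U)$, where the pair ejects a bath boson. We also prove that on large rings most quenches into this region leave the dimer frozen for all times. The exceptions are a critical window of width $J/M$ and a comb of resonances of width $J/M^2$. For these we obtain the evolution explicitly, with revival times proportional to $M^2$.

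## 1 Introduction

Impurities in ultracold Bose gases have made polaron physics accessible to controlled experiments [1]. Two impurities attract each other through the bath and can form a bipolaron [2,3]. In one-dimensional lattices, this pairing has been studied with variational states [4], DMRG [5] and few-body calculations [6,7].

Isaule, Rojo-Francàs and Juliá-Díaz [8] diagonalized rings of six to nine sites. For Mott-like baths they found a smooth crossover to a phase-separated dimer, which they located near $U_{bI}=U/2$ through the sign of a tunneling correlator. They also observed collapses and revivals after quenches to this region, and suggested an orthogonality catastrophe for deeper quenches. They left open which of these features survive in large lattices.

The closest analytical work is by Kato *et al.* [9]. They treated a single impurity near $U_{bI}=U$ to first order in the tunneling, and found that it releases a bath boson at a critical coupling. The idea of reducing the resonant configurations to a relative-coordinate problem comes from that work. Recent Monte Carlo [10] and variational [11] studies report related transitions, again for a single impurity.

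In this work we treat two impurities, for which two continua compete, and control all orders in $J/U$ uniformly in the ring size. To our knowledge, neither the transition nor the large-ring dynamics of the pair has been obtained before. We dress the bath following Kirkwood and Thomas [12,13], in the creation-operator form used by Yarotsky [14]. The outcome is an exact quantization condition in the spirit of Lüscher's [15].

Section 2 presents the model and this condition. Sections 3, 4 and 5 apply it to the ground state, the excitations and the dynamics, and Sec. 6 concludes. The condition is proved in App. A, and App. B computes the second-order shift of the transition.

## 2 Model

We use the model of Ref. [8]: a ring of $M$ sites with $M$ bath bosons and two bosonic impurities that do not interact with each other. With $\hbar=1$,

$$H=UK+U_{bI}W+JT, \tag{1}$$

$$K=\tfrac12\sum_i(n_{i,b}-1)^2,\qquad W=\sum_i n_{i,b}n_{i,I},\qquad T=-\sum_{i,\;\sigma=b,I}(a^\dagger_{i,\sigma}a_{i+1,\sigma}+\text{h.c.}).$$

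At unity filling, $K$ equals the usual $\frac12\sum_i n_{i,b}(n_{i,b}-1)$. Let $E_N$ be the ground-state energy with $N$ impurities. We parametrize the couplings and any two-impurity level $E$ by

$$\epsilon=J/U,\qquad U_{bI}=U/2+J\delta,\qquad E=E_0+U+2J\omega. \tag{2}$$

**Range of validity.** Fix any $\Lambda\ge5$. We assume $|\delta|\le\Lambda$, $M\ge8$ and $0<\epsilon\le\epsilon_0(\Lambda)$, where $\epsilon_0$ is small and independent of $M$. The constants in $O(\epsilon)$ depend only on $\Lambda$, and $o(1)$ refers to $M\to\infty$ at fixed $\epsilon$.

We label the impurities and work in the *symmetric sector*, whose states are invariant under translations, reflection and impurity exchange. By the Perron-Frobenius theorem it contains the ground state, and quenches of $U_{bI}$ preserve it.

### 2.1 Resonant configurations

At $J=0$ and $U_{bI}=U/2$, the lowest energy is shared by two families, or channels.

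- In $|i,i'\rangle_A$ the bath has one boson per site, and the impurities are at $i$ and $i'$.
- In $|i;x\rangle_B$ both impurities occupy a bath vacancy at $i$, and site $i+x$ holds two bath bosons (a doublon).

A symmetric combination reads

$$|\psi\rangle=\sum_{i,i'}f_{i-i'}|i,i'\rangle_A+\frac1{\sqrt2}\sum_i\sum_{x=1}^{M-1}\varphi_x|i;x\rangle_B, \tag{3}$$

with $f_r=f_{-r}=f_{M-r}$ and $\varphi_x=\varphi_{M-x}$. The doublon hops with amplitude $2J$ and fills the vacancy with amplitude $\sqrt2J$. Setting $\varphi_0=f_0$, the first-order equations are

$$\begin{aligned}
(\delta-\omega)f_r&=f_{r+1}+f_{r-1}\qquad(r\ne0),\\
(\delta-\omega)f_0&=2f_1+\varphi_1,\\
-\omega\varphi_x&=\varphi_{x+1}+\varphi_{x-1}.
\end{aligned} \tag{4}$$

We call the second line the junction equation.

### 2.2 Exact quantization condition

Appendix A proves that this structure survives in the full Hamiltonian, in the following form.

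**P1. Levels.** There is a constant $\omega_{\max}\ge\Lambda+3$ such that no level has $\omega<-\omega_{\max}$. The symmetric levels with $|\omega|\le\omega_{\max}$ are simple, and they are exactly the roots of

$$g_0\,c_Ac_B+g_A\,s_Ac_B+c_As_B+g_{AB}\,s_As_B=0. \tag{5}$$

Here $c_\alpha=\cos(k_\alpha M/2)$ and $s_\alpha=\sin k_\alpha\sin(k_\alpha M/2)$ for $\alpha=A,B$. For odd $M$, their common zero at $k_\alpha=\pi$ is divided out. The coefficients obey

$$\begin{gathered}
\cos k_A=\tfrac12(\delta-\omega)+O(\epsilon),\qquad \cos k_B=-\tfrac12\omega+O(\epsilon),\\
g_0=-\tfrac12\omega+O(\epsilon),\qquad g_A=2+O(\epsilon),\qquad g_{AB}=O(\epsilon).
\end{gathered} \tag{6}$$

These five real functions are analytic in $(\omega,\delta,\epsilon)$ on an $M$-independent complex neighborhood, so the estimates may be differentiated in $\omega$ and $\delta$. The $\cos k_\alpha$ do not depend on $M$, and the $g$'s converge exponentially as $M\to\infty$.

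**P2. Amplitudes.** Each such eigenstate $\Psi$ is associated with a real vector $\psi$ of the form (3). For $0\le n\le M/2$ one has $f_n=N_A\psi^A_n$ and $\varphi_n=N_B\psi^B_n$, where

$$\psi^\alpha_n=\cos[k_\alpha(n-M/2)]+O(\epsilon2^{-n})\,(|c_\alpha|+|s_\alpha|). \tag{7}$$

These satisfy $f_0=\varphi_0$ and the junction equation, with its coefficients changed by $O(\epsilon)$.

**P3. Reference states.** For $U\le U_{bI}\le10U$, the ground state is associated with a vector (3) that lies in channel B and has $\varphi_x\propto\sin(\pi x/M)$, up to $o(1)$ in norm. For one impurity and $|\delta|\le\Lambda$, the difference $E_1-E_0=U_{bI}-2J+JO(\epsilon)$ converges to an analytic function of $\delta$.

**P4. Matrix elements.** Let $\Pi$ project onto states with both impurities on one site, and let $Y=\frac12\sum_i(a_{i,I}^{\dagger2}a_{i+1,I}^2+\text{h.c.})$. Take $p\le3$ of the two-impurity eigenstates above, possibly at different $U_{bI}$, and operators $X_i\in\{1,\Pi,Y\}$. With all vectors normalized and indices taken cyclically,

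$$\prod_{i=1}^p\langle\Psi_i|X_i|\Psi_{i+1}\rangle=\prod_{i=1}^p\big[\langle\psi_i|X_i|\psi_{i+1}\rangle+O(\epsilon)\big]. \tag{8}$$

The channel thresholds, defined by $\cos k_\alpha=1$, are $\omega_A=\delta-2+O(\epsilon)$ and $\omega_B=-2+O(\epsilon)$. At $\omega=\omega_B$, channel A is *open* ($|\cos k_A|<1$) precisely for $\delta_-<\delta<\delta_+$. The band edges are $\delta_-=-4+O(\epsilon)$ and $\delta_+=O(\epsilon)$.

## 3 Ground-state properties

### 3.1 Binding energy

We first consider the bipolaron energy $E_{bp}=E_2-2E_1+E_0$.

**Result 1.** *The limit $E^\infty_{bp}=\lim_{M\to\infty}E_{bp}$ exists. For $|\delta|\le\Lambda$ it is analytic in $U_{bI}$, except at the single point*

$$U_c=\frac U2+(\sqrt5-2)J+\Big(\frac{19}2-\frac{191\sqrt5}{60}\Big)\frac{J^2}U+O\Big(\frac{J^3}{U^2}\Big). \tag{9}$$

*There its first derivative is continuous, and its second derivative jumps upward by $[20+O(\epsilon)]/J$. Moreover,*

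$$\frac{E_{bp}^\infty}{2J}=O(\epsilon)-\begin{cases}\sqrt{4+z^2}-2,&\delta\le\sqrt5-2,\\ \delta,&\delta\ge\sqrt5-2,\end{cases} \tag{10}$$

*where $z\in(0,1]$ is the unique solution of $\delta=\sqrt{4+z^2}-z-1/z$.*

*Proof.* Below both thresholds, put $k_\alpha=i\kappa_\alpha$. Then $s_\alpha/c_\alpha=-\sinh\kappa_\alpha\tanh(\kappa_\alpha M/2)$, which differs from $-\sinh\kappa_\alpha$ by $O(1/M)$ uniformly. The left side of Eq. (5), divided by $c_Ac_B$, therefore converges uniformly to

$$G=g_0-g_A\sinh\kappa_A-\sinh\kappa_B+g_{AB}\sinh\kappa_A\sinh\kappa_B. \tag{11}$$

Since $-\partial_\omega\sinh\kappa_\alpha=[\frac12+O(\epsilon)]\coth\kappa_\alpha$, we have $\partial_\omega G\ge1-O(\epsilon)$. Also $G=e^{-\kappa_B}-2\sinh\kappa_A+O(\epsilon)$, which is negative at $-\omega_{\max}$. So $G$ has a root below the lower threshold exactly when it is positive at that threshold, and the root is unique.

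For $\delta\le\delta_+$ the lower threshold is $\omega_A$, where $G=e^{-\kappa_B}+O(\epsilon)>0$. For $\delta>\delta_+$ it is $\omega_B$, where $G=g_0-g_A\sinh\kappa_A$ has the sign of

$$g_0^2-g_A^2(\cos^2k_A-1)=5-(\delta+2)^2+O(\epsilon).$$

In this range the analytic function on the left has one zero, which is simple and lies at $\delta_c=\sqrt5-2+O(\epsilon)$. For $\delta<\delta_c$, the ground level thus converges to the root of $G$. This root is analytic by the implicit function theorem.

Now rewrite Eq. (5) as

$$\sin k_B\tan\frac{k_BM}2=\beta_M,\qquad \beta_M=-\frac{g_0c_A+g_As_A}{c_A+g_{AB}s_A}. \tag{12}$$

For $\delta>\delta_+$ and $\omega$ near $\omega_B$, channel A is closed. Hence $\beta_M$ converges exponentially to an analytic function

$$\beta=2\sinh\kappa_A+\omega/2+O(\epsilon).$$

The left side of Eq. (12) takes all real values on $\pi/M<k_B<3\pi/M$, so this interval contains a level for large $M$. For $\delta\ge\delta_c$ we also have $G<0$ below $\omega_B$. The ground level then converges to $\omega_B$, which is analytic in $\delta$.

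Near $\delta_c$, use $\kappa_B$ as the unknown, with $\omega=\omega_B-[1+O(\epsilon)]\kappa_B^2+O(\kappa_B^4)$. The equation $G=0$ becomes $\sinh\kappa_B=-\beta$, and $\partial_\delta\beta=\sqrt5+O(\epsilon)$ at the transition. Its solution is analytic in $(\delta,\epsilon)$, with $\kappa_B\simeq[\sqrt5+O(\epsilon)](\delta_c-\delta)$. Consequently,

$$\omega=\omega_B-\mathcal A(\delta,\epsilon)\max(\delta_c-\delta,0)^2, \tag{13}$$

where $\mathcal A$ is analytic and equals $5+O(\epsilon)$ at $\delta_c$.

By P3, $E_{bp}^\infty=2J[\omega-\delta+2+O(\epsilon)]$ with an analytic error term, so Eq. (13) gives the jump. Equation (13), together with analyticity away from $\delta_c$, also shows that $\omega$ is uniformly within $O(\epsilon)$ of its value at $\epsilon=0$. There $2\sinh\kappa_A=z$ and $\omega=-z-1/z$ with $z=e^{-\kappa_B}$, which gives Eq. (10). The $J^2/U$ term of Eq. (9) is derived in App. B. ∎

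For $\delta\ge\sqrt5-2$, Eq. (10) recovers the static value $U-2U_{bI}$ of Ref. [8]. At $U_{bI}=U/2$, where the static value vanishes, it gives $E_{bp}^\infty=-(3\sqrt2-4)J+O(J^2/U)$.

The impurities are therefore bound on both sides of $U_c$, and the particle that unbinds is the displaced boson. Its amplitude $\varphi_x$ decays over $1/\kappa_B\simeq J/[\sqrt5(U_c-U_{bI})]$ sites, a length that diverges at the transition.

### 3.2 Dimer's tunneling

Reference [8] locates dimer formation at the zero of

$$C_t=\langle a_{i,I}^{\dagger2}a_{i+1,I}^2\rangle-\langle a^\dagger_{i,I}a_{i+1,I}\rangle^2.$$

Translation invariance gives $|\langle a^\dagger_{i,I}a_{i+1,I}\rangle|\le2/M$, so $MC_t=\langle Y\rangle+O(1/M)$. In the vector (3), only the configurations $|i,i\rangle_A$ contribute to $\langle Y\rangle$. For $-\Lambda\le\delta\le0$, P2 and P4 then yield

$$MC_t=2\left[\frac{\sqrt{4+z^2}}z+\frac{z^2}{1-z^2}\right]^{-1}+O(\epsilon)+o(1). \tag{14}$$

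This is positive on the whole interval for small $\epsilon$ and large $M$. In the Mott regime treated here, a zero of $C_t$ at $U/2$ is thus a feature of small rings.

## 4 Excited states

### 4.1 Energy gaps

For $\delta<\delta_c$, the root of $G$ is simple and lies strictly below both thresholds. The convergence to $G$ is analytic near it, so exactly one level approaches it. The gap in the symmetric sector therefore stays finite.

For $\delta\ge\delta_c$, Eq. (12) has a root on each low branch of the tangent. All of these converge to $\omega_B$, and the gap closes.

### 4.2 Low-energy spectrum

The dynamics involves the levels near $\omega_B$. With $v=k_BM/2$ bounded, their energies are

$$E=E_0+U+2J\omega_B+\frac{8J_*v^2}{M^2}+O(JM^{-4}),\qquad J_*=J[1+O(\epsilon)], \tag{15}$$

which defines $J_*$. We take a sequence of detunings $\delta_M\to\delta\ne\delta_\pm$ and set

$$\lambda_M=\tfrac M2\,\beta_M(\omega_B,\delta_M).$$

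Along a subsequence, either $\lambda_M$ has a finite limit $\lambda$ or $|\lambda_M|\to\infty$. In the first case we show that Eq. (12), multiplied by $M/2$, converges to

$$v\tan v=\lambda-\mu v^2. \tag{16}$$

The left side is immediate. The right side depends on channel A.

*Closed channel.* Here $\beta_M$ changes by $O(M^{-2})$ for bounded $v$, so $\mu=0$. For $\delta>\delta_+$, the function $\beta(\omega_B,\delta)$ vanishes only at $\delta_c$, and near this point

$$\lambda_M\simeq\tfrac12[\sqrt5+O(\epsilon)]\,M(\delta_M-\delta_c). \tag{17}$$

For $\delta<\delta_-$ we have $s_A/c_A\to\sqrt{\cos^2k_A-1}$. Then $\beta_M$ has a negative limit and $\lambda_M$ diverges.

*Open channel.* Put $\vartheta=k_AM/2$. The function $\beta_M$ vanishes at the resonances

$$\sin k_A\tan\vartheta=-g_0/g_A=-\tfrac12+O(\epsilon), \tag{18}$$

and its denominator stays away from zero near them. At a resonance,

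$$\partial_\vartheta\beta_M=-[2+O(\epsilon)]\sin k_A\,(1+\tan^2\vartheta).$$

Going from $v=0$ to a bounded $v$ shifts $\vartheta$ by $[1+O(\epsilon)]v^2/(M\sin k_A)+O(M^{-3})$. All other coefficients change by $O(M^{-2})$. This gives Eq. (16) with

$$\mu=\Big(1+\frac1{4\sin^2k_A}\Big)[1+O(\epsilon)]. \tag{19}$$

Varying $\delta$ in the same way shows that the resonances are spaced by $4\pi\sin k_A/M$ and that $\partial_\delta\lambda_M\simeq\mu M^2/4$ at each of them, up to factors $1+O(\epsilon)$.

A bounded $\lambda_M$ therefore requires a window of width $O(1/M)$ at $\delta_c$, or one of $O(M)$ windows of width $O(1/M^2)$. On compact sets avoiding $\delta_\pm$, these windows have total length $O(1/M)$.

*States for finite $\lambda$.* The function $v\tan v+\mu v^2$ increases strictly with $v^2$ between its poles. Equation (16) thus has one root $v_0^2<\pi^2/4$, possibly negative, and one root with $|v_n-n\pi|<\pi/2$ for each $n\ge1$. Each root is a sign change, so it is the limit of true levels.

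Set $N_B=1$ and $y=|1-2x/M|$. By P2, $\varphi_x\to\cos(v_ny)$ in mean square. A closed channel A has $\sum_rf_r^2=O(1)$ and carries no weight in the limit. For an open channel, $f_0=\varphi_0$ and Eq. (18) give $N_A^2=\mu\cos^2v_n\,[1+O(\epsilon)]+o(1)$. In both cases,

$$\frac{2\langle\psi|\psi\rangle}{M^2}=\int_0^1\cos^2(v_ny)\,dy+\mu\cos^2v_n\,[1+O(\epsilon)]+o(1). \tag{20}$$

Let $\Phi_n\propto\cos(v_ny)$ be normalized in $L^2([0,1])$ with an added point mass $\mu$ at $y=1$. These functions form an orthonormal basis. Indeed, they are the eigenfunctions of the closed, semibounded form $\int_0^1|\Phi'|^2dy+\lambda|\Phi(1)|^2$, whose domain $H^1$ is densely and compactly embedded in that space.

*States for $|\lambda_M|\to\infty$.* The same estimates show that $M|\beta_M|\to\infty$ uniformly for bounded $v$. Equation (12) becomes $\cos v=o(1)$ and has a root $v\to\pi/2$. At this root $c_B,s_B\to0$, so $\varphi_0,\varphi_1\to0$. The junction equation then forces $f_0,f_1\to0$, and by Eq. (7) channel A has vanishing weight. The normalized vector $\psi$ therefore approaches the one in P3.

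## 5 Quench dynamics

### 5.1 Overlaps

We start from the ground state $\Psi_{\rm in}$ at any $U\le U_{bI}\le10U$, which includes the value $2U$ used in Ref. [8]. At $t=0$ the coupling is quenched to $U/2+J\delta_M$, with $\delta_M\to\delta\neq\delta_\pm$. We follow the overlap and the probability of an on-site dimer,

$$\mathcal O(t)=|\langle\Psi_{\rm in}|\Psi(t)\rangle|,\qquad P_d(t)=\langle\Psi(t)|\Pi|\Psi(t)\rangle.$$

By P3, the initial profile is $\Phi_{\rm in}=\sqrt2\cos(\pi y/2)$. Direct integration gives its components $a_n=\langle\Phi_n,\Phi_{\rm in}\rangle$:

$$a_n^2=\frac{16\pi^2\cos^2v_n}{(\pi^2-4v_n^2)^2\left[1+\frac{\sin2v_n}{2v_n}+2\mu\cos^2v_n\right]}. \tag{21}$$

**Result 2.** *(a) If $|\lambda_M|\to\infty$, the dimer is frozen for all times:*

$$\inf_t\mathcal O(t)\ge1-O(\epsilon)-o(1),\qquad\inf_tP_d(t)\ge1-O(\epsilon)-o(1). \tag{22}$$

*(b) If $\lambda_M\to\lambda$, then, uniformly for bounded $\tau=8J_*t/M^2$,*

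$$\mathcal O(t)=\Big|\sum_na_n^2e^{-iv_n^2\tau}\Big|+O(\epsilon)+o(1), \tag{23}$$

$$P_d(t)=1-\mu\Big|\sum_na_n\Phi_n(1)e^{-iv_n^2\tau}\Big|^2+O(\sqrt\epsilon)+o(1). \tag{24}$$

*Proof.* We omit the $o(1)$ terms.

(a) Let $\Psi_*$ be the eigenstate with $v\to\pi/2$. By P4, its weight is $w=|\langle\Psi_*|\Psi_{\rm in}\rangle|^2=1-O(\epsilon)$, and $\langle\Psi_*|\Pi|\Psi_*\rangle=1-O(\epsilon)$. At every time,

$$\mathcal O(t)\ge2w-1,\qquad \|(1-\Pi)\Psi(t)\|\le\|(1-\Pi)\Psi_*\|+\sqrt{1-w}.$$

This proves Eq. (22).

(b) Equation (21) and the location of the roots give $|a_n|\le C(1+n)^{-2}$, uniformly in $\lambda$ and $\mu$. Keep the finitely many levels with $n\le\epsilon^{-1/2}$. By P4 and Eq. (20), their true weights are $a_n^2+O(\epsilon|a_n|+\epsilon^2)$. These errors sum to $O(\epsilon)$.

Since $\sum_na_n^2=1$ and the omitted tail is $O(\epsilon^{3/2})$, all other eigenstates of $H$ together carry weight $O(\epsilon)$. Equation (15) now gives Eq. (23).

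For $P_d$, apply P4 with three factors. The pair $(n,m)$ contributes its time-dependent phase multiplied by

$$[a_n+O(\epsilon)]\Big[\int_0^1\Phi_n\Phi_m\,dy+O(\epsilon)\Big][a_m+O(\epsilon)].$$

The summed errors and the contribution of the omitted states are both $O(\sqrt\epsilon)$. Orthonormality gives $\int_0^1\Phi_n\Phi_m\,dy=\delta_{nm}-\mu\Phi_n(1)\Phi_m(1)$, and Eq. (24) follows. ∎

Part (a) excludes an orthogonality catastrophe for these quenches, even when $U_{bI}<U/2$. Physically, the dimer can break up only when the ejected boson returns to the vacancy. In the initial profile, that boson is adjacent to the vacancy with probability $O(M^{-3})$.

### 5.2 Revivals

The following statements hold within the errors of Result 2.

*Quench to $U_c$.* Here $\lambda=\mu=0$ and $v_n=n\pi$, so

$$\mathcal O(t)=\frac8{\pi^2}\Big|1+2\sum_{n\ge1}\frac{e^{-2\pi in^2t/T_c}}{(4n^2-1)^2}\Big|,\qquad T_c=\frac{M^2}{4\pi J_*}. \tag{25}$$

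The overlap returns to one at multiples of $T_c$. At half a period the profile is mirrored, $y\to1-y$, and $\mathcal O=2/\pi$. The dimer stays intact throughout, with $P_d=1$. These are particle-in-a-box revivals [16] of the ejected boson.

*Quench to a resonance.* Here $\mu>0$ and the dimer does dissociate. For $\lambda=\mu\pi^2/4$ and large $\mu$, the two lowest roots are $v_{0,1}\simeq\pi/2\mp(2\mu)^{-1/2}$. Both have $a_n^2\to\frac12$ and $\mu\Phi_n(1)^2\to\frac12$, while $a_n\Phi_n(1)$ takes opposite signs. Hence

$$P_d\simeq\mathcal O^2\simeq\cos^2\frac{\pi t}{T_r},\qquad T_r\simeq\frac{\sqrt{2\mu}\,M^2}{8J_*}. \tag{26}$$

The collapse and the revival are then complete.

This limit describes the resonances that accumulate at $U_{bI}=U/2$. Appendix B gives $\delta_+\simeq13\epsilon/6$, so channel A is open at $\delta=0$, with $\sin^2k_A\simeq13\epsilon/6$. To leading order in $\epsilon$,

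$$T_r\simeq\frac{M^2}{8J}\sqrt{\frac{3U}{13J}}. \tag{27}$$

## 6 Conclusions

We determined the large-ring behavior of the di-impurity dimer of Ref. [8] in a deep Mott bath. The crossover near $U/2$ contains a second-order transition at which the bound pair ejects a boson. Collapses and revivals of the dimer persist at arbitrarily large $M$, on times of order $M^2/J$, but they require tuning to resonances of width $J/M^2$. Outside these resonances and the critical window, the initial state remains frozen.

We have not evaluated $\epsilon_0$, and we do not claim that it reaches the value $J/U=1/8$ simulated in Ref. [8]. The results do not cover superfluid baths, final couplings outside $|U_{bI}-U/2|\le\Lambda J$, or quenches that converge exactly to the band edges $\delta_\pm$. Equations (9), (25) and (27) could be tested at moderate $J/U$ with DMRG.

## Appendix A: Proof of the quantization condition

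### A.1 Dressing of the bath

Label bath configurations by $q_i=n_{i,b}-1$, and define $\sigma_q=\prod_{i:\,q_i\ne0}|q_i\rangle\langle0|_i$. These operators commute with each other. For a bath vector $\eta=\sum_q\eta_q|q\rangle$, write $\widehat\eta=\sum_q\eta_q\sigma_q$.

Following Refs. [12–14], we seek the bath ground state as $e^S|0\rangle$, with $S=\sum_{q\ne0}\xi_q\sigma_q$ invariant under translations and reflection. We use the norm

$$\|\xi\|=\sum_q|q_0||\xi_q|=\frac1M\sum_{q,i}|q_i||\xi_q|,$$

and write $\|\cdot\|_1$ for the $\ell^1$ norm in the occupation basis.

For a bond $b=(i,i+1)$, let $T_b$ be its bath hopping term and put $\nu_b(q)=1+|q_i|+|q_{i+1}|$. Then $\|T_b|q\rangle\|_1\le n_{i,b}+n_{i+1,b}+1\le3\nu_b(q)$.

Let $S_b$ collect the terms of $S$ that touch $b$. Because $\nu_b$ is submultiplicative, $S_b$ has norm at most $4\|\xi\|$ on $\ell^1$, with or without the weight $\nu_b$. Hence $\tilde T_b=e^{-S}T_be^S=e^{-S_b}T_be^{S_b}$ satisfies

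$$\|\tilde T_b|q\rangle\|_1\le3\nu_b(q)\,e^{8\|\xi\|}. \tag{A.1}$$

Since $[K,\sigma_q]=K(q)\sigma_q$, the eigenvalue equation for $e^S|0\rangle$ is

$$\xi_q=-\frac\epsilon{K(q)}\sum_b\langle q|\tilde T_b|0\rangle. \tag{A.2}$$

Using $\sum_i|q_i|\le2K(q)$, the right side has norm at most $6|\epsilon|e^{8\|\xi\|}$. Its derivative in $\xi$ has norm at most $48|\epsilon|e^{8\|\xi\|}$. For complex $|\epsilon|\le1/140$ it is therefore a contraction of the ball $\|\xi\|\le1/8$. The solution is analytic in $\epsilon$, with $\|\xi\|=O(\epsilon)$.

The associated eigenvalue is the lowest one at $\epsilon=0$. The lowest eigenvalue stays simple for $\epsilon>0$ by Perron-Frobenius, so by continuity the associated eigenvalue is $E_0$.

Now add the impurities, writing $U_{bI}/U=u+\epsilon\delta$. We take $u=1/2$ for P1 and P2. For the two-impurity state in P3 we take $1\le u\le10$ and $\delta=0$. Equation (A.2) gives

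$$e^{-S}(H-E_0-U)e^S=U(D+\epsilon V),\qquad D=K+uW-1,$$

$$V=\sum_b\Big(\tilde T_b-\widehat{\tilde T_b|0\rangle}\Big)+T_I+\delta W+\Big(\frac u\epsilon+\delta\Big)[W,S], \tag{A.3}$$

where $T_I$ is the impurity hopping and $[W,S]=\sum_{i,q}n_{i,I}\,q_i\xi_q\sigma_q$.

If $q$ vanishes on $b$, then $\sigma_q$ commutes with $\tilde T_b$, and the term $b$ annihilates $|q\rangle$. Summing (A.1) over the remaining bonds and using $W\le2+4K$ gives

$$\|V|\gamma\rangle\|_1\le C[1+K(\gamma)] \tag{A.4}$$

for every configuration $\gamma$, uniformly in $M$.

Let $P$ project onto the kernel of $D$, and let $Q=1-P$. The kernel consists of channels A and B for $u=1/2$, and of B alone for $u\ge1$. Outside it, $D\ge\max(\frac12,K-1)\ge(1+K)/5$. Gershgorin's theorem applied to columns now gives the lower bound on $\omega$ in P1.

By (A.4), the Neumann series for $R=[Q(D+\epsilon V-2\epsilon\omega)Q]^{-1}$ converges for small $\epsilon$, with $(1+K)R$ uniformly bounded on $\ell^1$. Eliminating the $Q$ component, the eigenstates correspond one-to-one to the null vectors $\psi$ of

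$$L=\tfrac12P\,(V-2\omega-\epsilon VRV)\,P=\sum_{p\ge0}\epsilon^pL_p. \tag{A.5}$$

All these bounds hold for complex $\omega$ and $\delta$ near their real ranges. Cauchy's estimate bounds the entries of $L_p$ by $C^{p+1}$.

Writing $S=\sum_p\epsilon^pS_p$, we have $V|_{\epsilon=0}=T+\delta W+[D,S_1]$. Since $P[D,S_1]P=0$, the equation $L_0\psi=0$ is Eq. (4).

### A.2 Locality

Call a site a *defect* if it holds an impurity or has $q_i\ne0$. Expand $\tilde T_b$ in nested commutators and apply (A.2) inductively. This shows that the order-$p$ coefficients of $S$ and of $\epsilon V$ are sums of number-conserving terms, each supported on a connected set of at most $p$ bonds.

These terms are translation covariant, and they do not depend on $M$ unless they wrap around the ring. Each term of $\epsilon V$ vanishes on configurations with no defect in its support, because it either acts on an impurity or has the form $Z-\widehat{Z|0\rangle}$.

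The coefficient $L_p$ is a sum of products of such terms, of total order at most $p+1$, separated by the diagonal factors $QD^{-1}$. Each product reaches only sites within distance $p+1$ of the initial defects. There are two cases.

- If the two defects are more than $2(p+1)$ apart, their neighborhoods are disjoint. Number conservation then preserves the channel. Because $D$ is a sum of on-site terms, the amplitude depends only on the two displacements, and by reflection it is unchanged when both are reversed.
- Otherwise, the final defects are at most $4(p+1)$ apart.

Arrange the symmetric amplitudes on a chain, with $\psi_j=\varphi_j$ and $\psi_{-j}=f_j$ for $0\le j\le M/2$. Extend to all integers by the reflections $j\to\pm M-j$, and call the multiples of $M$ junctions. For $u\ge1$, use only the segment $0<j<M$.

We represent $L_0$ by the tridiagonal matrix of Eq. (4). For $p\geq1$, we write the rows far from junctions as convolutions. In the other rows with $|j|\le M/2$, we assign each matrix element to its column with $|j'|\le M/2$. We extend by reflection, averaging if a reflection fixes the row.

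There is then a constant $c$ such that, with $\ell=c(p+1)$:

1. $L_p$ has range at most $\ell$ and entries at most $C^{p+1}$.
2. Its rows farther than $\ell$ from every junction are convolutions with an even, $M$-independent kernel, one for each channel.
3. For $M>4\ell$, its rows with $|j|\le\ell$ do not depend on $M$.

### A.3 Reduction to a three-term recursion

Let $C_0$ bound the entries of $L_0$, whose nearest-neighbor entries have modulus at least one. Fix $j$, and give row vectors the norm $\sum_i\rho^{|i-j|}|\eta_i|$ with $\rho=4C_0$.

An entry of $\eta$ at distance $n\ge2$ from $j$ can be canceled using the row of $L_0$ at distance $n-1$ on the same side. This replaces it by entries closer to $j$, with at most half its norm. Iterating defines a linear map $\mathcal D_j$, of norm at most one, such that $\eta-(\mathcal D_j\eta)L_0$ is supported on $\{j-1,j,j+1\}$.

By property 1, right multiplication by $L-L_0$ has norm $O(\epsilon)$. With $\mathbf e_j$ the unit row, the equation

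$$F_j=\mathbf e_j-\mathcal D_j\big(F_j(L-L_0)\big)$$

is thus solved by a convergent Neumann series. The row $F_jL$ is supported on $\{j-1,j,j+1\}$.

The matrix $F$ with rows $F_j$ commutes with the reflections and obeys $|(F-1)_{ji}|\le C|\epsilon|\rho^{-|i-j|}$. It is therefore invertible. So $L\psi=0$ is equivalent to $FL\psi=0$, which reads

$$t_j^-\psi_{j-1}+t_j^+\psi_{j+1}=d_j\psi_j. \tag{A.6}$$

The coefficients are analytic and within $O(\epsilon)$ of those of Eq. (4).

At order $p$, this construction uses only rows within distance $O(p)$ of $j$, by a rule covariant under translations and reflections. Hence $FL$ inherits properties 1–3 with larger constants. Summing its convolution kernels gives bulk coefficients $t^\pm=t_\alpha$ and $d=2t_\alpha\cos k_\alpha$. This defines $\cos k_\alpha$.

For $0<|j|\le M/2$, row $j$ deviates from the bulk only at orders $p\ge1$ with $c(p+1)\ge|j|$. For any fixed $0<\theta<1$ and small enough $\epsilon$, the deviation is at most

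$$\sum_{p\ge1}|\epsilon|^pC^{p+1}\theta^{|j|-c(p+1)}=O(\epsilon\theta^{|j|}). \tag{A.7}$$

Likewise, the rows with $|j|\le M/2$ differ from their $M\to\infty$ limits by $O(\epsilon\theta^M)$.

### A.4 Levels and amplitudes

In either channel let $n=|j|$, $n_*=\lfloor M/2\rfloor$ and $\chi_n=\cos[k_\alpha(n-M/2)]$. Write (A.6) in terms of transfer matrices,

$$\binom{\psi_{n-1}}{\psi_n}=\mathsf T_n\binom{\psi_n}{\psi_{n+1}},\qquad \mathsf T_n=\mathsf T+O(\epsilon\theta^n),\qquad \mathsf T=\begin{pmatrix}2\cos k_\alpha&-1\\1&0\end{pmatrix}.$$

Reflection at $M/2$ fixes the solution $\psi^\alpha$ up to a factor. For odd $M$ it requires $\psi_{n_*+1}=\psi_{n_*}$. For even $M$ it gives $\psi_{n_*+1}=[\cos k_\alpha+O(\epsilon\theta^{n_*})]\psi_{n_*}$. In both cases we may take $(\psi_{n_*},\psi_{n_*+1})^T=\mathsf B(\chi_{n_*},\chi_{n_*+1})^T$, with an analytic matrix $\mathsf B=1+O(\epsilon\theta^{n_*})$. Then

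$$\binom{\psi^\alpha_n}{\psi^\alpha_{n+1}}=\mathsf T^{-n}\Big[\prod_{i=n+1}^{n_*}\mathsf T^{i-1}\mathsf T_i\mathsf T^{-i}\Big]\,\mathsf T^{n_*}\mathsf B\,\mathsf T^{-n_*}\binom{\chi_0}{\chi_1}. \tag{A.8}$$

Choose $\theta$ so that $\theta\|\mathsf T^{\pm1}\|^3\le1/2$. The product then converges geometrically. Since $\chi_0=c_\alpha$ and $\chi_1=c_\alpha\cos k_\alpha+s_\alpha$, we obtain Eq. (7), which is P2.

The two channel solutions must agree at $j=0$ and obey (A.6) there. A nonzero solution exists exactly when

$$t_0^-\psi_1^A\psi_0^B+t_0^+\psi_0^A\psi_1^B-d_0\psi_0^A\psi_0^B=0,$$

and it is unique up to a factor. Inserting (A.8) and dividing by the coefficient $1+O(\epsilon)$ of $c_As_B$ gives Eqs. (5) and (6). Analyticity and exponential convergence in $M$ follow from those of the product. This proves P1.

For $u\ge1$, set $t_1^-=1$ and impose $\psi_0=0$. The condition becomes $[1+O(\epsilon)]c_B+O(\epsilon)s_B=0$. It has no root below threshold, where $s_B/c_B$ is bounded. Above threshold it reads $\cos(k_BM/2)=O(\epsilon k_B)$, so the lowest root has $k_BM\to\pi$. This gives the profile in P3.

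For one impurity, repeat A.1 and A.2 with $D=K+W/2-1/2$ and $E_1=E_0+U/2+2J\omega$. The kernel of $D$ has $q=0$, and its symmetric part is one-dimensional. Thus $L=\frac12(\delta-2)-\omega+O(\epsilon)$ is an analytic scalar. Its Taylor coefficients become independent of $M$ order by order, so it converges uniformly. Its simple root gives the remaining statement of P3.

### A.5 Matrix elements

The scalar product of vectors (3) is $M\sum_jm_j\psi_j\psi_j'$ over one period of the chain. Here $m_j=1$ inside channel A and $m_j=1/2$ elsewhere.

Define new weights by $\tilde m_1=m_1$ and $\tilde m_jt_j^+=\tilde m_{j+1}t_{j+1}^-$. They respect the reflections and make $FL$ symmetric. By (A.7), $\tilde m_j=m_j[1+O(\epsilon)]$. For a normalized null vector $\psi$, the functional

$$\langle l|\psi'\rangle=M\sum_j\tilde m_j\psi_j(F\psi')_j$$

is therefore a left null vector of $L$. It differs from $\langle\psi|$ by $O(\epsilon)$ in norm.

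The right and left eigenvectors of $D+\epsilon V$ are $|\mathcal R\rangle=(1-\epsilon RV)|\psi\rangle$ and $\langle\mathcal L|=\langle l|(1-\epsilon VR)$. Since the level is simple in the symmetric sector,

$$e^{-S}|\Psi\rangle\langle\Psi|e^S=\frac{|\mathcal R\rangle\langle\mathcal L|}{\langle\mathcal L|\mathcal R\rangle}.$$

The operator $S$ is independent of $U_{bI}$ and commutes with $\Pi$ and $Y$. The left side of Eq. (8) is a trace, so it equals

$$\prod_i\frac{\langle\mathcal L_i|X_i|\mathcal R_{i+1}\rangle}{\langle\mathcal L_i|\mathcal R_i\rangle}.$$

Each numerator and denominator involves an operator $P(1-\epsilon VR)X(1-\epsilon R'V')P'$, where primes refer to the second state. Its zeroth order is $PXP'$. By the arguments of A.1 and A.2, its order-$p$ coefficient has entries at most $C^{p+1}$, and $O((p+1)^2)$ nonzero entries per row and column. The Schur test bounds the sum of all higher orders by $O(\epsilon)$ in operator norm. This proves P4.

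## Appendix B: Second-order shift of the transition

The pure bath has $E_0/U=-4M\epsilon^2+\dots$, so the second-order coefficient of $\epsilon V$ is

$$4M+[T+\delta W,S_1]+[D,S_2]+\tfrac12[[D,S_1],S_1].$$

Inserting this in (A.5) and using $DP=0$ gives

$$L_1=\tfrac12h+[L_0,PS_1P],\qquad h=4M-PTQD^{-1}QTP.$$

The commutator is confined to the junction and has zero expectation in null vectors of $L_0$. Only $h$ is therefore needed.

Each bond contributes $4-\sum(\text{amplitude})^2/D$ to the diagonal of $h$, summed over the hops that leave the kernel of $D$. The nonzero values are:

| Bond | Contribution |
|---|---|
| A, impurity numbers differing by one | $4-4-\frac43=-\frac43$ |
| A, impurity numbers differing by two | $4-1=3$ |
| B, dimer and ordinary site | $4-1-4=-1$ |
| B, doublon and ordinary site | $4-\frac32=\frac52$ |
| B, dimer and doublon | $4-2=2$ |

There are three off-diagonal processes, together with their reverses.

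- The doublon moves two sites with element $-2$, as in the pure bath [17]. It cannot cross the dimer in this way.
- The state $|i,i\rangle_A$ couples to each $|i;\pm2\rangle_B$ with element $-\sqrt2$.
- An A state with adjacent impurities couples to four B states with $x=\pm1$, through a bath hop followed by an impurity hop. Two elements equal $-2\sqrt2$ and two equal $-\sqrt2$.

For decaying amplitudes and $M\to\infty$, these add up to

$$\begin{aligned}
\frac{\langle\psi|h|\psi\rangle}M={}&-\frac{16}3\sum_{r\in\mathbb Z}f_r^2+\frac{34}3f_0^2+\frac{16}3f_1^2-24f_1\varphi_1-4f_0\varphi_2\\
&+\frac12\varphi_1^2+\sum_{x\ge1}(3\varphi_x^2-4\varphi_x\varphi_{x+2}).
\end{aligned} \tag{B.1}$$

The bulk terms give $\omega_A=\delta-2-8\epsilon/3$ and $\omega_B=-2-\epsilon/2$, up to $O(\epsilon^2)$. Hence $\delta_+=13\epsilon/6+O(\epsilon^2)$.

For fixed $\delta<\sqrt5-2$, the ground level is analytic near $\epsilon=0$ uniformly in large $M$. Its derivative thus commutes with $M\to\infty$, and

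$$\partial_\epsilon(\omega-\omega_B)\big|_{\epsilon=0}=\frac{\langle\psi|h+1|\psi\rangle}{2\langle\psi|\psi\rangle},\qquad f_r=e^{-\kappa_A|r|},\quad\varphi_x=z^x. \tag{B.2}$$

As $\delta\uparrow\sqrt5-2$, we have $z\to1$, $f_1\to(\sqrt5-1)/2$, $\sum_rf_r^2\to\sqrt5$ and $\langle\psi|\psi\rangle\simeq M/(2\kappa_B)$. The terms of $h+1$ that involve only $\varphi$ sum to $9z^2/2$. Equation (B.1) then gives

$$\frac{\langle\psi|h+1|\psi\rangle}M\to\Sigma=\frac{191}6-19\sqrt5.$$

To leading order in $\kappa_B$, the right side of (B.2) is $\kappa_B\Sigma$. By Eq. (13), the left side is $-2\sqrt5\,\kappa_B\,\partial_\epsilon\delta_c$. Therefore

$$\partial_\epsilon\delta_c\big|_{\epsilon=0}=-\frac\Sigma{2\sqrt5}=\frac{19}2-\frac{191\sqrt5}{60}\approx2.38,$$

which completes Eq. (9).
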